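\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fu{\mathfrak u}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Schubert rigidity and multiples of Schubert classes]{Schubert rigidity and irreducible multiples of Schubert classes in rational homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15, 53C30; Secondary 14C25, 58A15}
\keywords{Schubert varieties, Schubert rigidity, Schur rigidity, differential systems}

\begin{document}

\begin{abstract}
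Let $S_0$ be a Schubert variety, possibly singular, in an arbitrary rational homogeneous manifold $S=G/P$. The pair $(S,S_0)$ is Schubert rigid if a germ of submanifold which is tangent at each point to some translate of $S_0$ lies in a single translate. We classify the Schubert rigid pairs by a condition on the edges of the Dynkin diagram. More generally, we find the exact order of contact which characterizes the translates of any $S_0$. It is at most two in simply laced type and at most four in general.

This local property governs the cycles in the ray of $[S_0]$. If the pair is not Schubert rigid, every positive multiple $r[S_0]$ is the class of an irreducible subvariety. If it is Schubert rigid, every local solution of the Schur differential system is algebraic, and $r[S_0]$ is the class of an irreducible subvariety for only finitely many $r$, all of them powers of two. In simply laced type only $r=1$ occurs. This answers a question of Coskun and Robles, positively in simply laced type and, by an example, negatively in general.

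The proofs reduce both differential systems to rank two by means of the Serre relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=G/P$ be a rational homogeneous manifold, where $G$ is a connected complex semisimple group, and let $S_0\subset S$ be a Schubert variety of dimension $d$. We make no assumption on the Picard number of $S$ or on the singularities of $S_0$. Translates are always taken under $G$. The pair $(S,S_0)$ is \emph{homologically rigid} if the translates of $S_0$ are the only subvarieties of class $[S_0]$. It is \emph{Schur rigid} if they are the only irreducible subvarieties whose class is a multiple of $[S_0]$.

Two differential systems are attached to the pair. The \emph{Schur system} consists of the $d$-dimensional subspaces $E\subset T_xS$ with the following property: if $E$ is transversal at $x$ to a translate of a Schubert cell of codimension $d$, then that cell is the one dual to $S_0$. An irreducible subvariety has class in the ray of $[S_0]$ exactly when its smooth locus is an integral manifold of this system.

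For $k\geq1$, the \emph{Schubert system of order $k$} is the closure of the set of $k$-jets of translates of $S_0$ at their smooth points, taken in the bundle of $k$-jets of $d$-dimensional submanifolds of $S$. Integral manifolds are locally closed complex submanifolds and need not be algebraic. The pair is \emph{rigid to order $k$} if every connected integral manifold of this system lies in a translate of $S_0$, and \emph{Schubert rigid} if it is rigid to order one. The proofs will show that these notions do not change if one allows only the jets of translates of the open cell of $S_0$.

All our results depend on one integer. Choose a dominant weight $\varpi$ whose stabilizer in the Weyl group is $W_P$. If $S_0$ is the closure of $BwP/P$, put $\lambda=w\varpi$ and
\[
\nu(S_0)=\max_{\gamma,\delta}\ \#\{\,j\geq1:\ \gamma+j\delta\text{ is a root and }(\lambda,\gamma+j\delta)\leq0\,\}.
\]
Here $\gamma$ and $\delta$ are simple roots with $(\lambda,\gamma)>0$, and $\nu(S)=0$ by convention. For instance, if $G$ is simply laced and $\lambda=\sum a_i\varpi_i$, then $\nu(S_0)=0$ unless some edge $\{i,j\}$ of the Dynkin diagram satisfies $a_i>0\geq a_i+a_j$.

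\begin{theorem}\label{main}
For any Schubert variety $S_0$ of any rational homogeneous manifold $S=G/P$, the following are equivalent.
\begin{enumerate}
\item The pair $(S,S_0)$ is Schubert rigid.
\item Every connected integral manifold of the Schur system lies in an algebraic subvariety of the same dimension.
\item Some positive multiple of $[S_0]$ is not the class of an irreducible subvariety.
\item $\nu(S_0)=0$.
\end{enumerate}
Suppose that they hold and that $r[S_0]$ is the class of an irreducible subvariety. Then $r=2^j$ with $0\leq j\leq\operatorname{codim}S_0$. If the Dynkin diagram of $G$ has no double edge, then $r=1$.
\end{theorem}

The equivalence of (1) and (4) is the case $k=1$ of the next theorem.

\begin{theorem}\label{order}
The pair $(S,S_0)$ is rigid to order $k$ if and only if $k>\nu(S_0)$. In particular every Schubert variety is rigid to order four, and to order two if $G$ is simply laced.
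\end{theorem}

\begin{corollary}\label{cor}
The pair $(S,S_0)$ is Schur rigid if and only if every connected integral manifold of the Schur system lies in a translate of $S_0$. If the Dynkin diagram has no double edge, the pair is Schur rigid if and only if it is both homologically rigid and Schubert rigid.
\end{corollary}

The two first order systems were introduced by Walters \cite{W} and Bryant \cite{B} on compact Hermitian symmetric spaces. There the Schur system is defined by the vanishing of invariant positive forms. These forms are the averages of Schubert varieties over a maximal compact subgroup, so that definition agrees with ours. Hong \cite{Ho05,Ho07} and Robles and The \cite{RoT} studied the systems by Lie algebra cohomology, and Robles \cite{Ro} completed the classification of the rigid Schubert varieties of these spaces. Coskun and Robles \cite{CoRo} then proved a dichotomy for the same spaces: either all multiples $r[S_0]$ with $r\geq2$ have irreducible representatives, or none has. They asked whether this holds on every $G/P$. By Theorem \ref{main} it holds in types $A$, $D$, $E$ and $G_2$. It fails on the orthogonal Grassmannian $OG(3,9)$ (Example \ref{exB}).

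Outside the Hermitian symmetric case, Schubert rigidity was known in Picard number one for most maximal linear spaces, by Hong and Park \cite{HoPa}, and for non-linear Schubert varieties of subdiagram type, by Mok and Zhang \cite{MkZh}. Hong and Mok \cite{HoM} proved Schur rigidity for non-linear smooth Schubert varieties in Picard number one. Ding and Li \cite{DL} obtained homological and Schur rigidity for classes of smooth Schubert varieties in higher Picard number. For global results in classical types see Coskun \cite{Co11,Co14} and Liu, Sheshmani and Yau \cite{LSY}.

Hong and Mok point out that the cohomological method does not carry over to non-symmetric spaces, and that the method of minimal rational curves breaks down for singular Schubert varieties. They leave open whether the two systems coincide for subdiagram type, and whether the line in the manifold of type $(G_2,\alpha_2)$ is Schubert rigid. That line has $\nu=1$, so it is not. With the definitions above, the two systems differ for every proper non-cominuscule subdiagram (Proposition \ref{differ}), although their integral manifolds are the same.

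\medskip

To prove Theorem \ref{order} we degenerate an integral manifold to a Schubert cell by a $\C^*$-action, an idea taken from \cite{HoM}. We keep the leading term of the degeneration, which solves the linearized system. The solutions of the linearized system form a module over the Borel subgroup. Hence, if some solution does not come from $\fg$, there is one which defines a cocycle on the whole nilradical of the Borel subalgebra. Such cocycles are controlled by the Serre relations, whatever the Schubert variety. The examples showing sharpness are envelopes of one-parameter families of translates.

For Theorem \ref{main} we saturate an integral manifold of the Schur system by the $\PP^1$-fibrations of $G/B$ until it becomes a hypersurface. For algebraic subvarieties this operation was used by Brion \cite{Br03}. When $\nu(S_0)=0$, the Serre relations give a flat connection, which shows that each of these hypersurfaces is a hyperplane section. Algebraicity and the restriction on $r$ then follow by descending induction. When $\nu(S_0)>0$ we construct irreducible cycles by a variant of the Tits transforms of \cite{CoRo}.

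Section 2 fixes notation and reduces the problems to $G/B$. Section 3 treats the linearized Schubert system. Theorem \ref{order} is proved in Section 4 and Theorem \ref{main} in Section 5. We do not classify homologically rigid pairs, and we do not decide which powers of two occur. The theorem of \cite{MkZh} holds under a hypothesis on minimal rational tangents which is weaker than tangency to translates, and that hypothesis is not considered here.

\section{Preliminaries}

Standard facts on flag manifolds can be found in \cite{Br05,Sp}.

\subsection{Schubert varieties}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup, with Lie algebras $\fn$ and $\fn^-$. Write $\Delta\subset\Phi^+$ for the simple and the positive roots, $e_\beta\in\fg_\beta$ for root vectors, and $\langle\ ,\ \rangle$ for the Killing form. The Lie algebra $\fn$ is presented by the generators $e_\alpha$, $\alpha\in\Delta$, and the \emph{Serre relations}
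\[
(\ad e_\alpha)^{m+1}e_\beta=0\qquad(\alpha\neq\beta,\quad s_\alpha\beta=\beta+m\alpha),
\]
and likewise for $\fn^-$ \cite[Theorem 9.11]{Kac}.

Put $X=G/B$. For $K\subset\Delta$ let $P_K\supset B$ be the parabolic subgroup whose Levi factor has simple roots $K$. Let $w_K$ be the longest element of its Weyl group $W_K$, and put $w_0=w_\Delta$. The fibers of $\pi_K:X\to G/P_K$ are called \emph{$K$-residues}. If $K=\{\alpha\}$ and $s=s_\alpha$, we write $P_\alpha$ and $\pi_s$, and call the fibers \emph{$\alpha$-lines} or \emph{$s$-lines}. The directions of the $\alpha$-lines, $\alpha\in K$, generate the tangent spaces of the $K$-residues under Lie brackets.

For $w\in W$ put $o_w=wB$, $C_w=Uo_w$ and $C^w=U^-o_w$, and let $X_w$ be the closure of $C_w$. If $vs<v$, then $\pi_s$ embeds $C^v$, and
\begin{equation}\label{cells}
\pi_s^{-1}\pi_s(C^v)=C^v\sqcup C^{vs},\qquad\text{with }C^{vs}\text{ open.}
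\end{equation}
Set
\[
N(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\},\qquad M(w)=\Phi^+\setminus N(w).
\]
Each of these sets is the intersection of $\Phi^+$ with an open half-space. The stabilizer of $X_w$ is $P_{\Delta\cap N(w)}$. We write $w\preceq u$ if $N(w)\subset N(u)$, or equivalently if $\ell(u)=\ell(w)+\ell(w^{-1}u)$.

Let $Y\subset X$ be an irreducible subvariety of dimension $\ell(v)$. By Kleiman's theorem \cite{K}, the coefficient of $[X_v]$ in $[Y]$ is nonnegative. It is positive exactly when the smooth locus of $Y$ meets some translate of $C^v$ transversally at some point.

\subsection{Saturation by lines}

Let $\varphi:A\to X$ be a holomorphic map of generic rank $d$ from a connected complex manifold. A \emph{sheet} of $\varphi$ is the image of a small neighborhood of a point of rank $d$. Let $\Sigma(\varphi)$ be the set of $v\in W$ of length $d$ such that some sheet meets some translate of $C^v$ transversally at some point. For a given $v$, the points of $A$ at which no translate of $C^v$ is met transversally form an analytic set. Therefore $\Sigma(\varphi)$ does not change when $A$ is replaced by a nonempty connected open subset.

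We say that $\varphi$ has \emph{type $w$} if $\Sigma(\varphi)=\{w\}$. For $v\in W$ let $\varphi*v$ be the second projection of the connected manifold
\[
\{(a,p)\in A\times X:\ (\varphi(a),p)\in G\cdot(o_1,o_v)\}.
\]
If $\ell(vv')=\ell(v)+\ell(v')$, then $(\varphi*v)*v'$ is canonically identified with $\varphi*vv'$.

\begin{lemma}\label{sat}
The set $\Sigma(\varphi)$ is not empty. If $\varphi$ has type $w$, then
\begin{enumerate}
\item its sheets are everywhere tangent to the $s$-lines if and only if $ws<w$;
\item $\varphi*(w^{-1}u)$ has type $u$ for every $u\succeq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make two observations about a simple reflection $s$.

(a) \emph{If the sheets are tangent to the $s$-lines, then $vs<v$ for all $v\in\Sigma(\varphi)$.} Otherwise $C^v$ would also be tangent to the $s$-lines by \eqref{cells}, which contradicts transversality.

(b) \emph{If they are not, then $\varphi*s$ has rank $d+1$, and each $v\in\Sigma(\varphi*s)$ satisfies $vs<v$ and $vs\in\Sigma(\varphi)$.} Shrink $A$ so that its image is a sheet $Z$ embedded by $\pi_s$. Then $\varphi*s$ is a submersion onto $Z'=\pi_s^{-1}\pi_s(Z)\setminus Z$, and $vs<v$ by (a). Suppose that $Z'$ is transversal to $gC^v$ at $p$. Then $\pi_s(Z)$ is transversal to $\pi_s(gC^v)$. Hence $Z$ is transversal to $gC^v\sqcup gC^{vs}$ at the point $z\in Z$ on the $s$-line of $p$. This line meets $gC^v$ only at $p\neq z$, so $z\in gC^{vs}$.

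If the sheets are tangent to the $s$-lines for all $s$, they are open and $w_0\in\Sigma(\varphi)$. Thus $\Sigma(\varphi)\neq\emptyset$ in general, by (b) and descending induction on $d$. Now (a) and (b) give (1), and (b) gives (2) by induction on $\ell(u)$.
\end{proof}

So a connected submanifold of $X$ is an integral manifold of the Schur system of $X_w$ exactly when its inclusion has type $w$. Transversality is an open condition, so the Schur system is closed. It therefore contains the Schubert system of order one, and connected integral manifolds of the Schubert system of any order have type $w$.

\subsection{Reduction to the complete flag manifold}\label{reduction}

Let $\pi:X\to S$ be the projection. Then $\pi^{-1}(S_0)=X_w$, where $w$ is the longest element of its coset $wW_P$, and $M(w)=\{\beta\in\Phi^+:(\lambda,\beta)>0\}$. Thus $\nu(S_0)$ is the largest number of elements of $N(w)$ in a root string
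\[
\gamma,\ \gamma+\delta,\ \dots,\ s_\delta\gamma\qquad(\gamma\in\Delta\cap M(w),\ \delta\in\Delta\setminus\{\gamma\}).
\]
We denote this number also by $\nu(w)$.

A connected submanifold $Z\subset S$ is an integral manifold of one of the systems of $S_0$ if and only if $\pi^{-1}(Z)$ is an integral manifold of the same system of $X_w$. For the Schubert systems this holds because $\pi$ is an equivariant submersion. For the Schur system, $\pi^{-1}(Z)$ can be transversal to a cell $gC^v$ of complementary dimension only if $v$ is longest in $vW_P$. These cells are mapped isomorphically onto the translates of the opposite cells of $S$, which gives the assertion.

By Lemma \ref{sat}, a submanifold of type $w$ is tangent to the fibers of $\pi$. It is therefore locally an open subset of some $\pi^{-1}(Z)$. In particular the irreducible subvarieties of class $r[X_w]$ are the preimages of those of class $r[S_0]$. Hence it suffices to prove Theorems \ref{main} and \ref{order} for the pair $(X,X_w)$. We fix $w$ and write $N=N(w)$ and $M=M(w)$.

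\section{Infinitesimal rigidity of Schubert cells}

For $\gamma\in\Delta$ let $\fu_\gamma$ be the sum of the $\fg_\beta$ such that $\gamma$ has positive coefficient in $\beta$. This is the ideal of $\fn$ generated by $e_\gamma$. The next lemma does not involve $w$. Its proof uses the relation between coadjoint cocycles, invariant symmetric forms and $2$-cocycles, which goes back to Koszul \cite{Ks}.

\begin{lemma}\label{cocycle}
Let $J\subset\Delta$ and $\fu=\sum_{\gamma\in J}\fu_\gamma$. Let $c:\fn\times\fu\to\C$ be a bilinear form such that
\begin{align}
c([x,x'],y)&=c(x,[x',y])-c(x',[x,y]) &&(x,x'\in\fn,\ y\in\fu),\label{c1}\\
c(x,(\ad e_\delta)^je_\gamma)&=0 &&(x\in\fn,\ \gamma\in J,\ \delta\in\Delta,\ j\geq0).\label{c2}
\end{align}
Then there is $f\in\fu^*$ with $c(x,y)=f([x,y])$.
\end{lemma}

\begin{proof}
Both conditions are stable under $T$. We may therefore assume that $c(\fg_\beta,\fg_{\beta'})=0$ unless $\beta+\beta'=\mu$, where $\mu$ is a fixed sum of two positive roots.

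Suppose first that $J=\{\gamma\}$. Put $b(y,z)=c(y,z)+c(z,y)$ for $y,z\in\fu$. Adding the identities \eqref{c1} for $(x,y,z)$ and $(x,z,y)$ gives
\[
b([x,y],z)+b(y,[x,z])=0\qquad(x\in\fn).
\]

\emph{Case 1: $b=0$.} Write $\fn=\fn_0\oplus\fu$, where $\fn_0$ is the sum of the remaining root spaces. Extend $c$ to an alternating form $\Omega$ on $\fn$ which vanishes on $\fn_0\times\fn_0$. By \eqref{c1} it is a $2$-cocycle, so it defines a central extension $\fn\oplus\C$ of $\fn$. For distinct simple roots $\alpha,\beta$ and $m\geq0$ we have
\[
\Omega(e_\alpha,(\ad e_\alpha)^me_\beta)=0.
\]
This follows from \eqref{c2} if $\beta=\gamma$, from \eqref{c2} with $j=0$ if $\alpha=\gamma$, and from the definition of $\Omega$ otherwise. Thus the elements $(e_\alpha,0)$ satisfy the Serre relations and the extension splits. This means that $\Omega(x,y)=f([x,y])$ for some $f\in\fn^*$.

\emph{Case 2: $b\neq0$.} We show that this is impossible. Since $e_\gamma$ generates the $\fn$-module $\fu$, the form $b(e_\gamma,\cdot)$ is not zero. So $\beta=\mu-\gamma$ is a root of $\fu$ with $b(e_\gamma,e_\beta)\neq0$, and the coefficient $n$ of $\gamma$ in $\mu$ is at least two.

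For a simple root $\delta\neq\gamma$, the subalgebra $\mathfrak{sl}_2$ of $\delta$ acts on $S^2\fu^*$, and $b$ is a vector of weight $-\mu$ killed by $e_\delta$. Hence $(\mu,\delta)\leq0$. As $(\mu,\mu)>0$, it follows that $(\mu,\gamma)>0$.

We claim that $c(e_\delta,\cdot)=0$ for $\delta\neq\gamma$. This is clear unless $\mu-\delta$ is a root. In that case $(\mu-\delta,\gamma)>0$ and $n\geq2$, so $\mu-\delta-\gamma$ is a positive root. If $x$ is its root vector, then $[x,e_\gamma]$ spans $\fg_{\mu-\delta}$, and \eqref{c1} and \eqref{c2} give
\[
c(e_\delta,[x,e_\gamma])=c([e_\delta,x],e_\gamma)+c(x,[e_\delta,e_\gamma])=0.
\]

Let $\partial:\fn\to\fu$ be the derivation which multiplies each root vector by the coefficient of $\gamma$ in its root. By the invariance of $b$, the form $c'(x,y)=b(\partial x,y)$ satisfies \eqref{c1}. Also $c'(e_\delta,\cdot)=0$ for $\delta\neq\gamma$, and $c(e_\gamma,\cdot)=a\,c'(e_\gamma,\cdot)$ for some $a\in\C$, because both forms vanish on all root spaces except $\fg_\beta$. A solution of \eqref{c1} is determined by its values with $x$ a generator of $\fn$, so $c=ac'$. Now
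\[
0=c(e_\beta,e_\gamma)=a(n-1)\,b(e_\beta,e_\gamma)
\]
gives $c=0$, which contradicts $b\neq0$.

\medskip

Now let $J$ be arbitrary, and apply the above to each $\fn\times\fu_\gamma$. If $\mu$ is not a root, then $c=0$. Otherwise let $f\in\fn^*$ be nonzero on $\fg_\mu$ and zero on the other root spaces. On $\fn\times\fu_\gamma$ we have $c(x,y)=a_\gamma f([x,y])$ for a constant $a_\gamma$, which is arbitrary if $\gamma$ does not occur in $\mu$. It remains to see that $a_\gamma=a_{\gamma'}$ when $\gamma\neq\gamma'$ in $J$ both occur in $\mu$.

There is a simple root $\alpha$ such that $\mu-\alpha$ is a root of $\fu_\gamma$. If $\alpha\neq\gamma'$, it is also a root of $\fu_{\gamma'}$, and evaluation at $(e_\alpha,e_{\mu-\alpha})$ gives $a_\gamma=a_{\gamma'}$. If $\alpha=\gamma'$, then $c(e_{\mu-\gamma'},e_{\gamma'})=0$ gives $a_{\gamma'}=0$. Exchanging $\gamma$ and $\gamma'$, we find that the two constants are equal or both zero.
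\end{proof}

An element $\xi\in\fg$ defines a vector field on $X$, and hence a section $\sigma_\xi$ of the normal bundle of $C_w$. Put $\fn_M=\bigoplus_{\beta\in M}\fg_\beta$. The Killing form identifies the conormal space of $C_w$ at $uo_w$, $u\in U$, with $\Ad(u)\fn_M$, and the value of $\sigma_\xi$ on it is
\begin{equation}\label{pairing}
\Ad(u)y\longmapsto\langle\xi,\Ad(u)y\rangle\qquad(y\in\fn_M).
\end{equation}
Let $J=\Delta\cap M$. Every root in $M$ involves an element of $J$, so the spaces $\Ad(u)\fn_M$ span $\fu=\sum_{\gamma\in J}\fu_\gamma$. We thus identify the $B$-module $\{\sigma_\xi:\xi\in\fg\}$ with $\fu^*$. Evaluation at $o_w$ becomes restriction to $\fn_M$.

\begin{proposition}\label{linear}
Let $k>\nu(w)$. Let $\sigma$ be an algebraic section of the normal bundle of $C_w$ whose $k$-jet at each point $p$ is that of $\sigma_{\xi(p)}$ for some $\xi(p)\in\fg$. Then $\sigma=\sigma_\xi$ for a single $\xi\in\fg$.
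\end{proposition}

\begin{proof}
Such sections form a rational $U$-module $\mathcal S$ containing $\fu^*$. Suppose that $\mathcal S\neq\fu^*$. Since $U$ is unipotent, there is $\sigma\in\mathcal S\setminus\fu^*$ with $\fn\sigma\subset\fu^*$. After subtracting an element of $\fu^*$ we may assume that the $k$-jet of $\sigma$ at $o_w$ is zero.

The form $c(x,y)=(x\sigma)(y)$ on $\fn\times\fu$ satisfies \eqref{c1}. Elements of $\fn$ act by differential operators of order one, so $e_\delta^ix\sigma$ vanishes at $o_w$ for $i<k$. That is,
\begin{equation}\label{vanish}
c(x,(\ad e_\delta)^iy)=0\qquad(x\in\fn,\ y\in\fn_M,\ 0\leq i<k).
\end{equation}
If $\gamma\in J$ and $\gamma+j\delta$ is a root, then $\gamma+(j-i)\delta\in M$ for some $0\leq i\leq\min(j,\nu(w))$. Thus \eqref{vanish} implies \eqref{c2}.

By Lemma \ref{cocycle}, $c(x,y)=f([x,y])$ for some $f\in\fu^*$, so $\sigma+f$ is $U$-invariant. We may take $f$ to be zero on the simple root spaces. A non-simple root in $M$ is a sum of two positive roots, at least one of which lies in $M$. So \eqref{vanish} with $i=0$ shows that $f$ vanishes on all of $\fn_M$. The invariant section $\sigma+f$ then vanishes at $o_w$, hence everywhere. This contradicts $\sigma\notin\fu^*$.
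\end{proof}

\section{Schubert rigidity}

Put $\fn_N=\bigoplus_{\beta\in N}\fg_\beta$ and $\fn_M^-=\bigoplus_{\beta\in M}\fg_{-\beta}$. In this section we use the $T$-equivariant chart
\[
\fn_N\times\fn_M^-\longrightarrow X,\qquad(x,y)\longmapsto\exp(x)\exp(y)\,o_w .
\]
In it $C_w=\{y=0\}$ and $C^w=\{x=0\}$, and sections of the normal bundle of $C_w$ are maps $\fn_N\to\fn_M^-$.

\subsection{Degeneration by a $\C^*$-action}

\begin{proposition}\label{rigid}
If $k>\nu(w)$, then $(X,X_w)$ is rigid to order $k$.
\end{proposition}

\begin{proof}
Let $Z$ be a connected integral manifold of the Schubert system of order $k$. It has type $w$, so after a translation it meets $C^w$ transversally at some point. Near that point it is the graph $y=h(x)$ of a holomorphic map defined near $x=0$.

Let $\tau$ be the cocharacter of the adjoint torus with $\alpha(\tau(t))=t$ for all $\alpha\in\Delta$. Then $\tau(t)^{-1}Z$ contains the graph of
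\[
h_t(x)=\tau(t)^{-1}h(\tau(t)x)=\sum_{j\geq1}t^j\sigma_j(x).
\]
Both $\tau$ on $\fn_N$ and $\tau^{-1}$ on $\fn_M^-$ have positive weights. Hence the $\sigma_j$ are polynomial maps, and $h_t(x)$ is holomorphic in a neighborhood of $\{t=0\}$ in $\C\times\fn_N$. Suppose that $h\neq0$, and let $j$ be the least index with $\sigma_j\neq0$.

The $k$-jets of $C_w$ lie in a single $G$-orbit $\mathcal O$, and the Schubert system is its closure. The orbit $\mathcal O$ is smooth and open in its closure. Fix $x\in\fn_N$. For small $t$, the $k$-jets over $x$ of the graphs of $h_t$ form a holomorphic curve in $\overline{\mathcal O}$ which starts in $\mathcal O$. Its leading coefficient is therefore tangent to $\mathcal O$, and so is induced by some element of $\fg$. A vector field $a\,\partial_x+b\,\partial_y$ changes the jet of the graph $y=0$, to first order, by the jet of $b(\cdot,0)$. Thus $\sigma_j$ satisfies the hypothesis of Proposition \ref{linear}, and $\sigma_j=\sigma_\xi$ for some $\xi\in\fg$.

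By homogeneity under $\tau$ we may take $\xi$ in the sum of the $\fg_{-\beta}$ with $\beta$ of height $j$. In particular $j$ is at most the largest height of a root. The element $\exp(-\xi)$ preserves $C^w$, so it carries our germ to the graph of another map $h'$. From $\tau(t)^{-1}\exp(-\xi)=\exp(-t^j\xi)\tau(t)^{-1}$ we get
\[
h'_t=h_t-t^j\sigma_\xi+O(t^{j+1})=O(t^{j+1}).
\]
So a translation raises the least index, and after finitely many translations $h=0$. An open subset of $Z$ then lies in a translate of $X_w$, and so does $Z$ by the identity theorem.
\end{proof}

\subsection{Envelopes of translates}

\begin{proposition}\label{envelope}
Suppose that $\nu=\nu(w)\geq1$. There is a connected submanifold $Z$, contained in no translate of $X_w$, whose $\nu$-jet at every point is that of a translate of $C_w$.
\end{proposition}

\begin{proof}
Choose simple roots $\gamma\in M$ and $\delta$ such that the string from $\gamma$ to $\eta=s_\delta\gamma$ has $\nu$ elements in $N$. Then $\delta\in N$, and these elements are $\eta-j\delta$ for $0\leq j<\nu$.

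We first show that $\sigma_{e_{-\eta}}$ is divisible by $x_\delta^\nu$, where $x_\delta$ is the coordinate of $x$ along $e_\delta$. Let $\fn'$ be the sum of the positive root spaces other than $\fg_\delta$. We have $\exp(x)\in\exp(\fn')\exp(x_\delta e_\delta)$ and $\fn_M\subset\fn'$. The root $\eta$ is not a sum of two roots of $\fn'$, so $e_{-\eta}$ is orthogonal to $[\fn',\fn']$. Hence, for $z\in\fn_M$,
\[
\langle e_{-\eta},\Ad(\exp x)z\rangle=\sum_{j\geq0}\frac{x_\delta^j}{j!}\,\langle e_{-\eta},(\ad e_\delta)^jz\rangle .
\]
The terms with $j<\nu$ vanish because $\eta-j\delta\notin M$. By \eqref{pairing} this proves the assertion.

Put $\xi=e_\delta+e_{-\eta}$ and $H=\{y=0,\ x_\delta=0\}$. The field $e_{-\eta}$ vanishes at $o_w$, so $\xi$ is not tangent to $H$ there. Thus
\[
Z=\{\exp(t\xi)p:\ p\in H\text{ near }o_w,\ |t|\text{ small}\}
\]
is a submanifold of dimension $\ell(w)$ with coordinates $(t,p)$. Since $e_\delta$ is tangent to $C_w$, the derivative of $y$ along $\xi$ has the form $Ay+x_\delta^\nu b$ with $A$ and $b$ holomorphic. On $Z$ this reads $\partial_ty=Ay+O(t^\nu)$, with $y=0$ at $t=0$. Hence $y=O(t^{\nu+1})$. So $Z$ and $C_w$ have the same $\nu$-jets along $H$, and therefore $Z$ and $\exp(t\xi)C_w$ have the same $\nu$-jets along $\exp(t\xi)H$.

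Suppose that $Z$ lies in a translate of $X_w$. Then the elements of $\fg$ tangent to $Z$ form a parabolic subalgebra $\mathfrak q$. It contains $\xi$. It also contains the kernel of $\delta+\eta$ in $\mathfrak t=\operatorname{Lie}T$, since this kernel preserves $H$ and $\C\xi$. The vector $\delta+\eta$ is primitive in the root lattice and is not a root, so it is not proportional to a root. Thus $\mathfrak q$ contains a regular element of $\mathfrak t$, and hence all of $\mathfrak t$. It follows that $e_\delta,e_{-\eta}\in\mathfrak q$. Tangency of $e_\delta$ forces $Z=C_w$ near $o_w$, and then $\sigma_{e_{-\eta}}=0$. This is false, because $\eta$ is a root of $\fu_\gamma$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{order}.}
Combine Propositions \ref{rigid} and \ref{envelope} with Section \ref{reduction}. A root string has at most four elements, and at most two in simply laced type. \qed

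\section{The Schur system}

\subsection{Hyperplane sections}

For $\alpha\in\Delta$ let $L_\alpha$ be the line bundle on $X$ of degree one on the $\alpha$-lines and of degree zero on the other lines. A \emph{hyperplane section of type $\alpha$} of $X$, or of a residue, is the zero set of a nonzero section of $L_\alpha$ on it.

\begin{lemma}\label{hyperplane}
Let $D\subset X$ be a germ of smooth hypersurface which is transversal to the $\alpha$-lines and tangent to the $\beta$-lines for all $\beta\neq\alpha$. Suppose that for every $\beta$ adjacent to $\alpha$ and every nearby $\{\alpha,\beta\}$-residue $R$, the set $D\cap R$ lies in a hyperplane section of type $\alpha$ of $R$. Then $D$ lies in a hyperplane section of type $\alpha$ of $X$.
\end{lemma}

\begin{proof}
After a translation, $D$ is a germ at the identity of the open cell $U^-\subset X$. Let $F_\beta$, $\beta\in\Delta$, be the left invariant vector field on $U^-$ defined by $e_{-\beta}$. It is tangent to the $\beta$-lines. The fundamental module $V(\varpi_\alpha)$ is the quotient of the enveloping algebra of $\fn^-$ by the left ideal generated by $e_{-\alpha}^2$ and the $e_{-\beta}$, $\beta\neq\alpha$ \cite[Corollary 10.4]{Kac}. The sections of $L_\alpha$ are the matrix coefficients of its highest weight vector. Comparing Taylor series, we see that a holomorphic germ $h$ on $U^-$ comes from a section of $L_\alpha$ if and only if
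\begin{equation}\label{BW}
F_\alpha^2h=0,\qquad F_\beta h=0\quad(\beta\neq\alpha).
\end{equation}

Let $p$ be the germ with $p|_D=0$ and $F_\alpha p=1$. For $\beta\neq\alpha$ the quotient $F_\beta p/p$ is holomorphic. Define
\[
\nabla_\alpha=F_\alpha,\qquad\nabla_\beta=F_\beta+\frac{F_\beta p}{p}\quad(\beta\neq\alpha).
\]
We claim that these operators satisfy the Serre relations.

Off $D$ we have $\nabla_\beta=p^{-1}\circ F_\beta\circ p$ for $\beta\neq\alpha$, which gives the relations not involving $\alpha$. If $\beta\neq\alpha$ is not adjacent to $\alpha$, then $F_\beta p$ vanishes on $D$ and is killed by $F_\alpha$. So it is zero, and $\nabla_\beta=F_\beta$ commutes with $\nabla_\alpha$.

Let $\beta$ be adjacent to $\alpha$. On each nearby residue $R$ there is a function $h_R\neq0$ which vanishes on $D\cap R$ and satisfies $F_\alpha^2h_R=F_\beta h_R=0$. Then $h_R=qp$ with $q=F_\alpha h_R$, and $\nabla_\alpha q=\nabla_\beta q=0$. On the dense subset $q\neq0$ of $R$ we get $\nabla_\alpha=q\circ F_\alpha\circ q^{-1}$ and $\nabla_\beta=q\circ F_\beta\circ q^{-1}$. This proves the claim.

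The assignment $e_{-\beta}\mapsto\nabla_\beta$ therefore extends to a homomorphism from $\fn^-$ to the Lie algebra of first order operators, lifting the left invariant fields. This is a flat connection on the trivial line bundle. Let $q$ be a nonvanishing parallel germ. Then $h=qp$ satisfies \eqref{BW} and vanishes on $D$.
\end{proof}

\subsection{Algebraicity}

Let $\varphi$ have type $w$. For $u\succeq w$ put $\varphi_u=\varphi*(w^{-1}u)$, and let $Y_u$ be the Zariski closure of its image. It is irreducible, because the source is connected. If $us>u$, then $Y_{us}=\pi_s^{-1}\pi_s(Y_u)$. If $us<u$, then $Y_u$ is a union of $s$-lines by Lemma \ref{sat}.

\begin{proposition}\label{algebraic}
Suppose that $\nu(w)=0$, and let $u\succeq w$.
\begin{enumerate}
\item If $u=w_0s_\alpha$, then $Y_u$ lies in a hyperplane section of type $\alpha$.
\item $\dim Y_u=\ell(u)$.
\end{enumerate}
\end{proposition}

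\begin{proof}
(1) We apply Lemma \ref{hyperplane} to the sheet $D$ of $\varphi_u$ at a general point of its source. The conditions on lines hold by Lemma \ref{sat}. Let $\beta$ be adjacent to $\alpha$, and put $K=\{\alpha,\beta\}$, $\gamma=-w_0\alpha$ and $\delta=-w_0\beta$. We have $M(w_0v)=-w_0N(v)$ for all $v\in W$. In particular $M(u)=\{\gamma\}$, so $\gamma\in M$.

Let $v=s_\alpha s_\beta\cdots$ have length $\ell(w_K)-1$, and put $u'=w_0v$. Then $M(u')$ consists of the positive roots in the span of $\gamma$ and $\delta$, other than $\delta$. These lie in the cone spanned by $\gamma$ and $s_\delta\gamma$. Since $\nu(w)=0$ we have $s_\delta\gamma\in M$. Hence $M(u')\subset M$, and $w\preceq u'\preceq u$.

We can write $u'=w_0w_Ks$ with $s\in\{s_\alpha,s_\beta\}$. So $\varphi_{u'}$ has rank $\dim G/P_K+1$, and its sheets are tangent to the $s$-lines. The map $\pi_K\circ\varphi_{u'}$ is generically a submersion, because $\pi_K\circ\varphi_{w_0}$ is one and $u'^{-1}w_0\in W_K$. Thus a small general sheet of $\varphi_{u'}$ meets each nearby $K$-residue $R$ in a piece of a single $s$-line.

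Now $\varphi_u=\varphi_{u'}*(u'^{-1}u)$. This operation carries an $s$-line of $R$ into a Schubert divisor of $R$ of type $su'^{-1}u=w_Ks_\alpha$, which is a hyperplane section of type $\alpha$ of $R$. So $D$ satisfies the hypothesis of Lemma \ref{hyperplane}. The hyperplane section containing $D$ contains $Y_u$ by the identity theorem.

(2) Clearly $\dim Y_u\geq\ell(u)$. We use descending induction on $\ell(u)$. The case $u=w_0$ is trivial, and the case $\ell(u)=\ell(w_0)-1$ follows from (1). Otherwise choose simple reflections $s,t$ with $u<us<ust$. Then $Y_{us}$ contains $Y_u$ and has dimension $\ell(u)+1$. By Lemma \ref{sat} it is not a union of $t$-lines.

It suffices to show that $Y_u\neq Y_{us}$. If $ut<u$, this holds because $Y_u$ is a union of $t$-lines. If $ut>u$, then $Y_u$ lies in $Y_{ut}$, which is an irreducible union of $t$-lines of dimension $\ell(u)+1$. Again $Y_u\neq Y_{us}$.
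\end{proof}

\subsection{Irreducible multiples}

\begin{proposition}\label{multiples}
Suppose that $\nu(w)=0$, and let $Y$ be an irreducible subvariety of class $r[X_w]$. Then $r=2^j$ with $j\leq\operatorname{codim}X_w$. If the Dynkin diagram has no double edge, then $r=1$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the inclusion of the smooth locus of $Y$. For $u\succeq w$ and $us>u$, let $m(u,s)$ be the degree of the generically finite map $Y_u\to\pi_s(Y_u)$. Then
\[
\pi_s^*\pi_{s*}[Y_u]=m(u,s)[Y_{us}],\qquad\pi_s^*\pi_{s*}[X_u]=[X_{us}].
\]
So $r$ is the product of the numbers $m(u,s)$ along a reduced path from $w$ to $w_0$. We prove by descending induction on $\ell(u)$ that $m=m(u,s)$ is at most two, and is one if there is no double edge.

If $us=w_0$, then $m=1$ by Proposition \ref{algebraic}(1). Otherwise choose $t$ with $ust>us$, and let $K$ consist of the simple roots of $s$ and $t$. Write $u=u_0v$, where $u_0$ is shortest in $uW_K$. Then $\ell(v)\leq\ell(w_K)-2$. Let $R$ be the residue over a general point of $\pi_K(Y_u)$. Whenever $v'\in W_K$ and $u_0v'\succeq w$, the variety $Y_{u_0v'}$ has the same image in $G/P_K$ as $Y_{u_0w_K}$, and so meets $R$ in pure dimension $\ell(v')$. The $s$-line through a general point of any component of $Y_u\cap R$ meets $Y_u$ in exactly $m$ points.

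We shall use the following remark. A Schubert variety of $R$ of type $v'\neq1,w_K$ is obtained by saturation from a line, whose type is the first letter of $v'$. It determines this line, because the two have the same stabilizer in $P_K$.

\emph{Case 1: $v=1$.} The $m$ points of $Y_u$ on an $s$-line of $R$ lie on distinct $t$-lines. Let $v'=tst\cdots$ have length $\ell(w_K)-1$, and write $w_K=v's'$. By the remark, $Y_{u_0v'}\cap R$ contains $m$ distinct Schubert divisors of type $v'$. Each of them meets a general $s'$-line of $R$ once. Hence $m\leq m(u_0v',s')$, and the induction hypothesis applies.

\emph{Case 2: $\ell(v)=1$, or $v\neq1$ and $K$ has type $G_2$.} Let $v_1$ be the first letter of $v$. We have $u_0v_1\succeq w$. This is obvious if $\ell(v)=1$. In type $G_2$ the group $W_K$ is a direct factor of $W$. The component of $w$ in it is $\preceq v$, and it has length at most one because $\nu(w)=0$.

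Thus $Y_{u_0v_1}\cap R$ is a finite union of lines, and $Y_u\cap R$ is the union of the corresponding Schubert varieties of type $v$. The map $\pi_s$ is birational on each of them. Their images are distinct by the remark, since $vs\neq w_K$. Hence $m=1$.

\emph{Case 3: $K$ has type $B_2$ and $v=st$.} This is the only remaining case. Here $\pi_t(R)$ is a quadric in $\PP^4$, or $\PP^3$ with a symplectic form. The $s$-lines map isomorphically onto its isotropic lines, and $Y_u\cap R$ is the preimage of a curve $\Gamma$.

Let $q$ be a general point of a component $\Gamma_1$ of $\Gamma$, and let $l$ be a general isotropic line through $q$. Then $l$ meets $\Gamma$ in $m$ points. Those other than $q$ lie on components of $\Gamma$ contained in the hyperplane $q^\perp$, since the remaining components meet $q^\perp$ in a finite set. As $q$ is general, these components lie in the linear space $\Gamma_1^\perp$, which has codimension at least two. The isotropic lines through $q$ span $q^\perp$, so $l\not\subset\Gamma_1^\perp$. Thus $l$ meets $\Gamma_1^\perp$ in at most one point, and $m\leq2$.
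\end{proof}

\begin{proposition}\label{flexible}
Suppose that $\nu(w)\geq1$. Then $r[X_w]$ is the class of an irreducible subvariety for every $r\geq1$. Moreover some connected submanifold of type $w$ lies in no algebraic subvariety of dimension $\ell(w)$.
\end{proposition}

\begin{proof}
There are adjacent simple roots $\gamma\in M$ and $\delta$ with $\delta,s_\delta\gamma\in N$. Thus $s_\delta s_\gamma\preceq w$. Put $v=s_\delta w$, so that $X_v$ is stable under $P_\gamma$. Let $K=\{\gamma,\delta\}$ and consider the maps
\[
Q=P_K/P_\gamma\longleftarrow\mathcal Y=P_K\times^{P_\gamma}X_v\stackrel{e}{\longrightarrow}X .
\]
The manifold $Q$ is rational homogeneous, of Picard number one and of dimension at least two. Over its Schubert line $l\simeq P_\delta/B$, the map $e$ is the birational morphism $P_\delta\times^BX_v\to X_w$. Hence $e_*[\mathcal Y|_\Gamma]=r[X_w]$ for every curve $\Gamma\subset Q$ of degree $r$.

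Take a chain of $r$ distinct lines $g_il$ with $g_i\in P_K$. The stabilizers of $l$ and of $X_w$ in $P_K$ are both $P_\delta$, so the corresponding cycle $\sum g_iX_w$ is reduced. A stable map of genus zero to a homogeneous variety is a limit of maps from $\PP^1$ \cite[Theorems 2 and 3]{FP}. Pulling back $\mathcal Y$ by such maps and applying $e_*$, we exhibit $\sum g_iX_w$ as a limit of cycles with irreducible support. These cycles have multiplicity one, because their limit is reduced. This proves the first assertion.

Next let $\Gamma\subset Q$ be a Zariski dense germ of smooth curve, tangent to $l$ at a general point of $l$. Let $\varphi$ be the restriction of $e$ to the smooth locus of $\mathcal Y|_\Gamma$. The image of $d\varphi$ at a point depends on $\Gamma$ only through its tangent line. So $\varphi$ has rank $\ell(w)$. Each tangent line of $\Gamma$ is tangent to an algebraic curve, so $\varphi$ has type $w$. An algebraic set which contains a sheet of $\varphi$ contains $e(\mathcal Y)$. This variety is irreducible and stable under $P_\gamma$, and hence contains $X_w$ properly.
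\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
By Section \ref{reduction} we may work with $(X,X_w)$. Conditions (1) and (4) are equivalent by Theorem \ref{order}. If (4) holds, then Proposition \ref{algebraic} gives (2), and Proposition \ref{multiples} gives (3) and the assertions on $r$. If (4) fails, then (2) and (3) fail by Proposition \ref{flexible}. \qed

\medskip

\noindent\emph{Proof of Corollary \ref{cor}.}
A Schur rigid pair satisfies condition (3) of Theorem \ref{main}, and hence (1) and (2). The Zariski closure of a connected integral manifold of the Schur system then has dimension $d$, and its smooth locus is again an integral manifold. So its class is a multiple of $[S_0]$, and it is a translate of $S_0$. The converse is clear. The second assertion follows from (1) and the last statement of Theorem \ref{main}. \qed

\subsection{Comparison of the two systems}

We end with three phenomena which do not occur in Hermitian symmetric spaces. Roots and weights are written in the usual coordinates $\varepsilon_i$.

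\begin{example}\label{exD}
Let $S=OG(2,8)$. Let $S_0$ consist of the isotropic planes orthogonal to a nonzero isotropic vector. Then $\lambda=-\varepsilon_2-\varepsilon_3$. The only simple root positive on $\lambda$ is $\alpha_1$, and $(\lambda,\alpha_1+\alpha_2)>0$. So the pair is Schubert rigid. Replacing the vector by a non-isotropic one gives $OG(2,7)\subset S$. Its class is a multiple of $[S_0]$, hence equal to $[S_0]$ by Theorem \ref{main}, and it is not a translate of $S_0$. Thus the pair is not homologically rigid.
\end{example}

\begin{example}\label{exB}
Let $S=OG(3,9)$, which has dimension $12$. For a plane $F\subset\C^9$, the isotropic $3$-spaces contained in $F^\perp$ form the zero scheme $Z_F$ of a section of a fixed bundle of rank six. We use three choices of $F$, and for each of them $Z_F$ has dimension six.

If $F$ is isotropic, then $Z_F$ is supported on the Schubert variety $S_0$ with $\lambda=\varepsilon_2-\varepsilon_3-\varepsilon_4$. So the three cycles have class $r[S_0]$ for one and the same $r$. If the quadratic form has rank one on $F$, then $Z_F$ has two components. They correspond to the two families of maximal isotropic subspaces in the six-dimensional quotient of $F^\perp$ by its radical. Hence $r\geq2$. If $F$ is nondegenerate, then $Z_F=OG(3,7)$ is reduced and irreducible.

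The only simple root positive on $\lambda$ is $\alpha_2$, and both $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ are positive on $\lambda$. Thus $\nu(S_0)=0$, and by Theorem \ref{main} no irreducible subvariety has class $3[S_0]$. So the dichotomy of \cite{CoRo} fails for $[S_0]$.
\end{example}

\begin{proposition}\label{differ}
Let $G$ be simple, and let $P$ be the maximal parabolic subgroup associated to $\alpha\in\Delta$. Let $S_0$ be associated to a connected subdiagram $I\subsetneq\Delta$ containing $\alpha$. If $\alpha$ has coefficient at least two in the highest root of $I$, then the Schur system is strictly larger than the Schubert system of order one.
\end{proposition}

\begin{proof}
Let $o$ be the base point of $S$, and grade $\fg$ by the coefficient of $\alpha$. We identify $E_0=T_oS_0$ with the part of negative degree of the simple subalgebra defined by $I$. As a Lie algebra it is generated by its part $E_1$ of degree $-1$. Both spaces are stable under $B$ in $T_oS$, and $E_1\subsetneq E_0\subsetneq T_oS$. Let $E\neq E_0$ be a subspace of dimension $d$ containing $E_1$.

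Suppose that $E$ is transversal to a translate of a cell of codimension $d$. This translate is the orbit $B'o$ of a Borel subgroup $B'$. After translating $E$ and $B'o$ by an element of $B$, we may assume that $T\subset B'$. Since $E_1\cap T_o(B'o)=0$, the Lie algebra of $B'$ contains the root spaces opposite to those of $E_1$, and hence those opposite to the root spaces of $E_0$. Therefore $S_0$ is transversal to $B'o$, and the cell is dual to $S_0$. So $E$ belongs to the Schur system.

The stabilizer of $E_0$ contains $B$, so the $G$-orbit of $E_0$ is closed and is the whole Schubert system. Its fiber over $o$ is the orbit of $E_0$ under the Levi factor of $P$. If an element $g$ of this factor satisfies $gE_0\supset E_1$, then $gE_1=E_1$, and hence $gE_0=E_0$. So $E$ does not belong to the Schubert system.
\end{proof}

These Schubert varieties are smooth. When they are non-linear they are Schur rigid by \cite[Theorem 1.1]{HoM}, and Corollary \ref{cor} shows that the two systems have the same integral manifolds. This is the case meant in the Introduction. The conclusion can fail when $S_0$ is linear: the space $\PP^3$ associated to the subdiagram $B_2$ of $(F_4,\alpha_3)$ has $\nu=0$, but it is not Schur rigid \cite[Section 4.4]{HoM}.

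\end{document}
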